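\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}

\begin{document}
\title{A short proof of the asymptotic expansion of the\\ minimum covariance determinant estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cator and Lopuha\"a proved that the estimating equations of the minimum covariance determinant (MCD)
estimators are differentiable and that, under symmetry conditions, the derivative is non-singular.
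From this they obtained an explicit asymptotic expansion at elliptically contoured densities.
We give a shorter proof, in which both the perturbations of the parameter and the estimating equations
are represented by quadratic polynomials.
The derivative then becomes a symmetric bilinear form, which is block diagonal under the symmetry conditions.
We need less regularity of the density, and the known sufficient conditions for non-singularity turn out to be necessary.
The expansion and the central limit theorem follow without appeal to any earlier result on the MCD.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Rousseeuw's MCD estimators~\cite{R85} are the mean and covariance matrix of the subsample, of a prescribed size,
that has the smallest covariance determinant.
They are a standard robust substitute for the sample moments in multivariate analysis (see~\cite{HDR18} for a survey),
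so that the asymptotic theory of many other procedures depends on theirs.

At unimodal elliptically contoured densities, Butler, Davies and Jhun~\cite{BDJ93} proved consistency,
as well as asymptotic normality of the location estimator.
Croux and Haesbroeck~\cite{CH99} computed the influence function of the covariance functional.
For general distributions, Cator and Lopuha\"a~\cite{CL12} showed that the vector $\widehat\theta_n$ of MCD estimators satisfies
\begin{equation}
\label{eq:expansion}
\widehat\theta_n-\theta_0=-\Lambda'(\theta_0)^{-1}\frac1n\sum_{i=1}^n\Psi(X_i,\theta_0)+\oP(n^{-1/2}),
\end{equation}
provided that the expectation $\Lambda$ of the score function $\Psi$ has a non-singular derivative at $\theta_0$.
This proviso is the subject of their paper~\cite{CL10}.
There they prove that the derivative exists and compute it (Theorem~3.1), show that it is non-singular under
symmetry (Theorem~3.2), and make~\eqref{eq:expansion} explicit in the elliptical model (Corollary~4.1).
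Later work, such as~\cite{PVB14}, builds on these results, and we know of no other proof of them.

In~\cite{CL10} the ellipsoid selected by the MCD is translated, deformed and dilated in turn,
and the components of $\Lambda$ are differentiated one at a time.
Non-singularity is proved by eliminating unknowns with the help of three lemmas,
and the inverse is obtained from a linear system with six constants.
Our starting point is that a small change of the ellipsoid adds a polynomial $p$ of degree at most two to its equation,
while a linear combination of the score functions is another such polynomial $q$.
One expansion of the equation of the ellipsoid gives the whole derivative.
In terms of $p$ and $q$ it is, up to a constant factor,
\[
\int pq\,d\nu-\gamma\rho_0\Cov\big(p(N),q(N)\big),
\]
where $\nu$ is a measure on the sphere of radius $\rho_0$, $\gamma$ is the retained fraction and $N$ is standard normal.
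Non-singularity is now a matter of looking at a Gram matrix, most of whose entries vanish by parity.

Some ingredients are not new.
Measuring the displacement of the boundary along rays is the idea of Lemma~5.1 in~\cite{CL10},
and the resulting surface integrals are classical~\cite{B77,KP90}.
That taking a trace removes the surface integral is used in Lemma~3.1 of~\cite{CL10}.
Separating the trace from the trace-free part is common for scatter estimators~\cite{DPS15,PVB14}.

Section~\ref{sec:def} contains the definitions and a precise statement of~\eqref{eq:expansion}.
Section~\ref{sec:derivative} treats the derivative, and Section~\ref{sec:elliptical} the elliptical model.
The proofs are collected in the Appendix.
Sections~\ref{app:3} and~\ref{app:4} take the place of the proofs in~\cite{CL10}.
Section~\ref{app:quoted} proves the two propositions that~\cite{CL10} imports from~\cite{BDJ93,CL12};
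a reader who accepts those can skip it.
Results of~\cite{CL10} are numbered as in its arXiv version.

\section{Definition and preliminaries}
\label{sec:def}
Let $X_1,\ldots,X_n$ be a sample from a distribution $P$ on $\R^k$ with density $f$,
let $P_n$ be the empirical measure, and fix $0<\gamma<1$.
We write $\mathrm{Sym}(k)$ and $\mathrm{PDS}(k)$ for the symmetric and the positive definite symmetric $k\times k$ matrices, and
\[
E(m,C,\rho)=\{x\in\R^k:(x-m)'C^{-1}(x-m)\le\rho^2\}.
\]
Call a subsample \emph{admissible} if it has at least $\lceil n\gamma\rceil$ points.
Let $\mathcal S_n$ be an admissible subsample whose empirical distribution has the smallest covariance determinant.
The MCD estimators are the mean $\widehat\mu_n$ and covariance matrix $\widehat\Sigma_n$ of this distribution,
together with the smallest $\widehat\rho_n$ for which $P_n(E(\widehat\mu_n,\widehat\Sigma_n,\widehat\rho_n))\ge\gamma$.

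For the MCD functional one minimizes $\det\Sigma(Q)$ over the probability measures $Q\le P/\gamma$ with finite second moments,
where $\mu(Q)$ and $\Sigma(Q)$ denote the mean and covariance matrix of $Q$.
These are the measures $\phi\,dP/\int\phi\,dP$, with $0\le\phi\le1$ and $\int\phi\,dP\ge\gamma$, considered in~\cite{CL10,CL12}.
As in~\cite{CL10}, we assume:
\begin{itemize}
\item[(A)] the minimum is attained, and all minimizers have the same mean $\mu_0$ and covariance matrix $\Sigma_0$.
\end{itemize}
Let $\rho_0$ be the smallest radius for which $E_0=E(\mu_0,\Sigma_0,\rho_0)$ has probability $\gamma$. We also assume:
\begin{itemize}
\item[(C)] $f$ is continuous at each point of $\partial E_0$ and is not identically zero on $\partial E_0$.
\end{itemize}
The standing condition~(B) of~\cite{CL10} requires $f$ to be continuous and strictly positive on a neighborhood of $\partial E_0$.
It implies both (C) and $\gamma<1$.

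Put $\theta_0=(\mu_0,\Gamma_0,\rho_0)$ and $\widehat\theta_n=(\widehat\mu_n,\widehat\Gamma_n,\widehat\rho_n)$,
where $\Gamma_0,\widehat\Gamma_n\in\mathrm{PDS}(k)$ are the square roots of $\Sigma_0,\widehat\Sigma_n$.
Let $V=\R^k\times\mathrm{Sym}(k)\times\R$ and
\[
\psi(z)=(z,\;zz'-I,\;1)\in V .
\]
For $\theta=(m,G,\rho)$ with $G\in\mathrm{PDS}(k)$, define
\[
\Psi(y,\theta)=\ind_{E(m,G^2,\rho)}(y)\,\psi\big(G^{-1}(y-m)\big)-(0,0,\gamma),
\qquad
\Lambda(\theta)=\int\Psi(y,\theta)\,P(dy).
\]
Thus $\Lambda(\theta)=0$ means that $E(m,G^2,\rho)$ has probability $\gamma$ and that $P$,
conditioned on this ellipsoid, has mean $m$ and covariance matrix $G^2$.
The following proposition is due to Cator and Lopuha\"a~\cite{CL12}.

\begin{prop}
\label{prop:general}
Assume (A) and (C). Then $\Lambda(\theta_0)=0$.
If $\Lambda$ has a non-singular derivative at $\theta_0$, then \eqref{eq:expansion} holds.
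\end{prop}

\section{The derivative and its non-singularity}
\label{sec:derivative}
We work in the coordinates $z=\Gamma_0^{-1}(y-\mu_0)$.
In these, $E_0$ is the ball $B_0=\{\|z\|\le\rho_0\}$ and the density is $f_0(z)=\det(\Gamma_0)f(\mu_0+\Gamma_0z)$.
Let $\nu$ be the measure on $\partial B_0$ that has density $f_0$ with respect to surface measure (counting measure if $k=1$).
Its total mass $\nu_0$ is positive by~(C).

Let $\mathcal P$ be the space of polynomials on $\R^k$ of degree at most two.
To an increment $\eta=(v,A,s)\in V$ of the parameter we attach the polynomial
\begin{equation}
\label{eq:p}
p_\eta(z)=\rho_0s+b'z+z'Sz,
\qquad\text{where}\quad
b=\Gamma_0^{-1}v,\quad S=\tfrac12\big(\Gamma_0^{-1}A+A\Gamma_0^{-1}\big).
\end{equation}

\begin{theorem}
\label{th:derivative}
Assume (A) and (C). Then $\Lambda$ is differentiable at $\theta_0$, and
\begin{equation}
\label{eq:derivative}
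\Lambda'(\theta_0)\eta=\frac1{\rho_0}\int_{\partial B_0}p_\eta(\omega)\psi(\omega)\,\nu(d\omega)-\gamma\,(b,2S,0).
\end{equation}
\end{theorem}

The three components of~\eqref{eq:derivative} are the three formulas of Theorem~3.1 in~\cite{CL10}.

We turn to non-singularity. With $N$ a standard normal vector in $\R^k$, define a symmetric bilinear form on $\mathcal P$ by
\[
H(p,q)=\int pq\,d\nu-\gamma\rho_0\Cov\big(p(N),q(N)\big).
\]
The symmetry condition of~\cite{CL10} is that
\begin{equation}
\label{eq:symmetry}
f_0(\pm\omega_1,\ldots,\pm\omega_k)=f_0(\omega)\quad\text{for all $\omega\in\partial B_0$ and all choices of signs.}
\end{equation}
Let $M$ be the $k\times k$ matrix with entries
\[
M_{ij}=\int\omega_i^2\omega_j^2\,d\nu-\frac1{\nu_0}\int\omega_i^2\,d\nu\int\omega_j^2\,d\nu-2\gamma\rho_0\delta_{ij}.
\]

\begin{theorem}
\label{th:nonsingular}
Assume (A) and (C). Then $\Lambda'(\theta_0)$ is non-singular if and only if $H$ is non-degenerate.
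Under~\eqref{eq:symmetry}, this is the case if and only if the following three conditions hold:
\begin{itemize}
\item[(a)] $\int\omega_i^2\,d\nu\ne\gamma\rho_0$ for all $i$;
\item[(b)] $\int\omega_i^2\omega_j^2\,d\nu\ne\gamma\rho_0$ for all $i\ne j$;
\item[(c)] $Mx=0$ and $x_1+\cdots+x_k=0$ imply $x=0$.
\end{itemize}
\end{theorem}

The sufficiency of (a)--(c) is Theorem~3.2 in~\cite{CL10}.

\section{Elliptically contoured densities}
\label{sec:elliptical}
Consider the model $f(x)=\det(\Sigma)^{-1/2}h\big((x-\mu)'\Sigma^{-1}(x-\mu)\big)$.
By affine equivariance of $\widehat\mu_n$ and $\widehat\Sigma_n$, and invariance of $\widehat\rho_n$,
we may take $(\mu,\Sigma)=(0,I)$, and we do so unless stated otherwise.
For $X\sim P$, define $r$, $J$ and $\alpha>0$ by
\[
P(\|X\|\le r)=\gamma,\qquad J(x)=\ind_{\{\|x\|\le r\}},\qquad k\gamma\alpha^2=\E\,J(X)\|X\|^2 .
\]
Our assumption is:
\begin{itemize}
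\item[(E)] $h$ is non-increasing, not constant on $(0,r^2)$, and continuous at $r^2$.
\end{itemize}
The first two properties are the form in which unimodality is used in~\cite{CL10}, and the third is part of condition~(B).
Continuity cannot be dropped: if $h$ jumps at $r^2$, the last component of $\Lambda$ has unequal one-sided derivatives in~$\rho$.
The next proposition goes back to Theorem~1 in~\cite{BDJ93}.

\begin{prop}
\label{prop:unique}
Under (E), conditions (A) and (C) hold, and $\theta_0=(0,\alpha I,r/\alpha)$.
\end{prop}

It follows that $\nu$ is uniform on $\partial B_0$, with total mass
$\nu_0=2\pi^{k/2}\alpha r^{k-1}h(r^2)/\Gamma(k/2)$. Put
\[
c_1=\gamma-\frac{\rho_0\nu_0}{k},\qquad c_2=\gamma-\frac{\rho_0^3\nu_0}{k(k+2)},
\]
and write $A^\circ=A-k^{-1}\Tr(A)I$ for the trace-free part of a matrix $A$.

\begin{theorem}
\label{th:inverse}
Assume (E). Then $c_1,c_2>0$. The equation $\Lambda'(\theta_0)(v,A,s)=(g,B,t)$ is equivalent to
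\begin{equation}
\label{eq:four}
g=-\frac{c_1}{\alpha}v,\qquad
B^\circ=-\frac{2c_2}{\alpha}A^\circ,\qquad
\zeta=-\frac{2\gamma}{\alpha}\Tr A,\qquad
t=\nu_0\Big(s+\frac{\rho_0}{k\alpha}\Tr A\Big),
\end{equation}
where $\zeta=\Tr B+(k-\rho_0^2)t$. Hence $\Lambda'(\theta_0)$ is non-singular, and its inverse is given by
\begin{equation}
\label{eq:inverse}
v=-\frac{\alpha}{c_1}g,\qquad
A=-\frac{\alpha}{2c_2}B^\circ-\frac{\alpha\zeta}{2k\gamma}I,\qquad
s=\frac{t}{\nu_0}+\frac{\rho_0\zeta}{2k\gamma}.
\end{equation}
\end{theorem}

This is Theorem~4.1 in~\cite{CL10}, where $\beta_1=-c_1/\alpha$ and $\beta_2=-2c_2/\alpha$.
The function $f_0$, and therefore $H$, does not depend on $(\mu,\Sigma)$.
So by Theorem~\ref{th:nonsingular}, conditions (a)--(c) hold throughout the model, which is Proposition~4.1 in~\cite{CL10}.

To state the expansion, we introduce the centered radial function
\[
W(x)=\frac{J(x)(\|x\|^2-r^2)}{k\gamma}+\kappa,\qquad \kappa=\frac{r^2}{k}-\alpha^2 .
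\]

\begin{corollary}
\label{cor:expansion}
Assume (E). Then
\begin{align*}
\sqrt n\,\widehat\mu_n&=\frac1{\sqrt n}\sum_{i=1}^n\frac{J(X_i)X_i}{c_1}+\oP(1),\\
\sqrt n\,(\widehat\Sigma_n-\alpha^2I)&=\frac1{\sqrt n}\sum_{i=1}^n\Big[\frac{J(X_i)(X_iX_i')^\circ}{c_2}+W(X_i)I\Big]+\oP(1),\\
\sqrt n\,(\widehat\rho_n-r/\alpha)&=-\frac1{\sqrt n}\sum_{i=1}^n\Big[\frac{J(X_i)-\gamma}{\nu_0}+\frac{r}{2\alpha^3}W(X_i)\Big]+\oP(1).
\end{align*}
\end{corollary}

Multiplying out gives Corollary~4.1 of~\cite{CL10}, with the constants stated there.
For the limit distribution, let $\vc$ stack the columns of a matrix, let $C_{k,k}$ be the matrix with $C_{k,k}\vc(A)=\vc(A')$, and put
\[
m_4=\E\,J(X)\|X\|^4,\qquad
\sigma_W^2=\E\,W(X)^2=\frac{m_4-2k\gamma\alpha^2r^2+\gamma r^4}{k^2\gamma^2}-\kappa^2 .
\]

\begin{theorem}
\label{th:normal}
Assume (E). The three left-hand sides in Corollary~\ref{cor:expansion} converge jointly to a centered normal distribution.
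\begin{itemize}
\item[(i)]
In the limit, $\widehat\mu_n$, $\widehat\Sigma_n^\circ$ and the pair $(\Tr\widehat\Sigma_n,\widehat\rho_n)$ are independent.
The entries of $\widehat\Sigma_n$ above the diagonal are independent of each other, and of the diagonal and $\widehat\rho_n$.
\item[(ii)]
The limiting covariance matrix for $\widehat\mu_n$ is $\tau I$, where $\tau=\gamma\alpha^2/c_1^2$.
\item[(iii)]
The limiting covariance matrix for $\vc(\widehat\Sigma_n)$ is $\sigma_1(I+C_{k,k})+\sigma_2\vc(I)\vc(I)'$, where
\[
\sigma_1=\frac{m_4}{k(k+2)c_2^2},\qquad \sigma_2=\sigma_W^2-\frac{2\sigma_1}{k}.
\]
\item[(iv)]
The limiting variance for $\widehat\rho_n$ is
\[
\frac{\gamma(1-\gamma)}{\nu_0^2}-\frac{(1-\gamma)\kappa r}{\alpha^3\nu_0}+\frac{r^2\sigma_W^2}{4\alpha^6}.
\]
\end{itemize}
\end{theorem}

For general $(\mu,\Sigma)$, equivariance turns the matrices in (ii) and (iii) into $\tau\Sigma$ and
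$\sigma_1(I+C_{k,k})(\Sigma\otimes\Sigma)+\sigma_2\vc(\Sigma)\vc(\Sigma)'$.

Theorem~\ref{th:normal} agrees with Theorem~4.2 in the arXiv version of~\cite{CL10}, except at two points concerning $\widehat\rho_n$.
First, the variance given there differs from (iv), because a factor $2$ is missing from the cross terms in its computation.
Second, the diagonal of $\widehat\Sigma_n$ is said there to be asymptotically independent of $\widehat\rho_n$.
By Corollary~\ref{cor:expansion}, the limiting covariance of a diagonal entry with $\widehat\rho_n$ is
\[
\frac{(1-\gamma)\kappa}{\nu_0}-\frac{r\sigma_W^2}{2\alpha^3},
\]
and this need not vanish.
For $k=1$ and $f(x)=e^{-|x|}/2$ we have $\nu_0=\alpha(1-\gamma)$.
As $\gamma\uparrow1$, we get $r\to\infty$, $\alpha^2\to2$ and $\sigma_W^2\to20$, so that the covariance tends to infinity.

\section{Appendix}
\subsection{Proofs for Section~\ref{sec:derivative}}
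\label{app:3}

\begin{proof}[Proof of Theorem~\ref{th:derivative}]
Let $\eps=\|\eta\|\to0$. All remainders below are uniform in the direction of $\eta$ and for $z$ in bounded sets.
Put $a=\Gamma_0^{-1}A$, so that $a+a'=2S$.
The substitution $y=\mu_0+\Gamma_0z$ turns $(\Gamma_0+A)^{-1}(y-\mu_0-v)$ into
\[
Tz=(I+a)^{-1}(z-b)=z-b-az+O(\eps^2).
\]
Hence, with $K=\{z:\|Tz\|\le\rho_0+s\}$,
\begin{equation}
\label{eq:split}
\Lambda(\theta_0+\eta)=\Big[\int_{B_0}\psi(Tz)f_0(z)\,dz-(0,0,\gamma)\Big]+\int(\ind_K-\ind_{B_0})(z)\,\psi(Tz)f_0(z)\,dz .
\end{equation}
Since $\Lambda(\theta_0)=0$, the function $\ind_{B_0}f_0/\gamma$ is a density with mean $0$ and covariance matrix $I$.
Under this density, $Tz$ has mean $-b+O(\eps^2)$ and second moment matrix $I-a-a'+O(\eps^2)$.
So the first term in~\eqref{eq:split} is $-\gamma(b,2S,0)+O(\eps^2)$.

For small $\eps$, the ellipsoid $K$ lies in a fixed bounded set and has $0$ in its interior.
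The ray in the direction of a unit vector $u$ therefore leaves $K$ at a single point $Ru$, where $R=R(u)$.
Evaluating
\[
\|Tz\|^2-(\rho_0+s)^2=\|z\|^2-\rho_0^2-2p_\eta(z)+O(\eps^2)
\]
at $z=Ru$, where the left-hand side vanishes, we find
\[
R-\rho_0=\frac{2p_\eta(Ru)+O(\eps^2)}{R+\rho_0}.
\]
The right-hand side is $O(\eps)$. Inserting $R=\rho_0+O(\eps)$ into it gives
$R-\rho_0=p_\eta(\rho_0u)/\rho_0+O(\eps^2)$, uniformly in $u$.
In polar coordinates, the second term in~\eqref{eq:split} is
\[
\int_{\|u\|=1}\int_{\rho_0}^{R(u)}\psi(T(tu))f_0(tu)\,t^{k-1}\,dt\,du .
\]
As $f_0$ is continuous at each point of the compact set $\partial B_0$,
the integrand equals $\psi(\rho_0u)f_0(\rho_0u)\rho_0^{k-1}+o(1)$, uniformly over the range of integration.
The second term is thus $\rho_0^{-1}\int p_\eta\psi\,d\nu+o(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonsingular}]
In an orthonormal eigenbasis of $\Gamma_0$, with eigenvalues $\lambda_i>0$,
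we have $S_{ij}=\frac12(\lambda_i^{-1}+\lambda_j^{-1})A_{ij}$.
So $\eta\mapsto p_\eta$ is an isomorphism from $V$ onto $\mathcal P$.
So is the map that sends $\xi=(\tilde b,\tilde S,c)$ to
\[
q_\xi(z)=\langle\xi,\psi(z)\rangle=\tilde b'z+\Tr\big(\tilde S(zz'-I)\big)+c,
\]
where $\langle\cdot,\cdot\rangle$ is the usual inner product on $V$.
Because $\Cov(p_\eta(N),q_\xi(N))=\tilde b'b+2\Tr(\tilde SS)$, formula~\eqref{eq:derivative} reads
\[
\rho_0\,\langle\xi,\Lambda'(\theta_0)\eta\rangle=H(p_\eta,q_\xi).
\]
This proves the first statement.

Now assume~\eqref{eq:symmetry}, and take as a basis of $\mathcal P$ the polynomials
\[
1,\qquad z_i,\qquad z_iz_j\ \ (i<j),\qquad e_i=z_i^2-\frac1{\nu_0}\int\omega_i^2\,d\nu .
\]
The form $H$ is invariant under a sign change of any coordinate.
Two basis elements with different parity in some coordinate are therefore $H$-orthogonal, and $H(1,e_i)=0$ by construction.
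So the Gram matrix of $H$ is block diagonal, with blocks
\[
\nu_0,\qquad \int\omega_i^2\,d\nu-\gamma\rho_0,\qquad \int\omega_i^2\omega_j^2\,d\nu-\gamma\rho_0,\qquad \big(H(e_i,e_j)\big)_{i,j}=M .
\]
Finally, $e_1+\cdots+e_k$ vanishes on $\partial B_0$, so each column of $M$ sums to $-2\gamma\rho_0$.
Hence $Mx=0$ already implies $x_1+\cdots+x_k=0$, and (c) says exactly that $M$ is non-singular.
\end{proof}

\subsection{Proofs for Section~\ref{sec:elliptical}}
\label{app:4}
Recall that a uniformly distributed unit vector $U$ has vanishing odd moments, and
\begin{equation}
\label{eq:moments}
\E\,U_iU_j=\frac{\delta_{ij}}{k},\qquad
\E\,U_iU_jU_lU_m=\frac{\delta_{ij}\delta_{lm}+\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}}{k(k+2)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
Here $b=v/\alpha$ and $S=A/\alpha$.
The equations for $g$, $B^\circ$ and $t$ in~\eqref{eq:four} follow by inserting~\eqref{eq:moments} in~\eqref{eq:derivative}.
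The surface integral does not contribute to $\zeta$, because $\Tr(\omega\omega'-I)+k-\rho_0^2=0$ on $\partial B_0$.
This leaves $\zeta=-2\gamma\Tr S$.
The quantities $g,B^\circ,\zeta,t$ determine $(g,B,t)$, which gives the equivalence.
In polar coordinates one sees that
\[
c_1=\int_{\|x\|\le r}\big(h(\|x\|^2)-h(r^2)\big)\,dx,\qquad
c_2=\frac1{k\alpha^2}\int_{\|x\|\le r}\|x\|^2\big(h(\|x\|^2)-h(r^2)\big)\,dx .
\]
Both are positive by~(E), and \eqref{eq:inverse} can be read off from~\eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expansion}]
By Proposition~\ref{prop:general} and Theorem~\ref{th:inverse}, expansion~\eqref{eq:expansion} holds.
For $(g,B,t)=\Psi(x,\theta_0)$ we have
\[
g=\frac{J(x)x}{\alpha},\qquad B^\circ=\frac{J(x)(xx')^\circ}{\alpha^2},\qquad t=J(x)-\gamma,\qquad \zeta=\frac{k\gamma}{\alpha^2}W(x).
\]
Insert these in~\eqref{eq:inverse}, and use that
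$\widehat\Sigma_n-\alpha^2I=2\alpha(\widehat\Gamma_n-\alpha I)+(\widehat\Gamma_n-\alpha I)^2$,
where the last term is $\OP(n^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:normal}]
The summands in Corollary~\ref{cor:expansion} are bounded and centered, so the central limit theorem applies.
It remains to compute their covariances.
Write $J=J(X)$, $W=W(X)$ and $X=\|X\|U$, with $U$ uniform and independent of $\|X\|$.
Given $\|X\|$, both $JX$ and $J(XX')^\circ$ have mean zero, so they are uncorrelated with $J$ and $W$.
The other statements in (i) follow by parity.
By~\eqref{eq:moments}, $JX$ has covariance matrix $\gamma\alpha^2I$, and $\vc(J(XX')^\circ)$ has covariance matrix
\[
\frac{m_4}{k(k+2)}\Big(I+C_{k,k}-\frac2k\vc(I)\vc(I)'\Big).
\]
This gives (ii) and (iii).
Since $\E W=0$, and $W=\kappa$ where $J=0$, we have $\Cov(J,W)=-(1-\gamma)\kappa$, which gives (iv).
\end{proof}

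\subsection{Proofs of the two known propositions}
\label{app:quoted}
We use the following standard facts about empirical processes; see Section~2.6 in~\cite{VW96} and Chapter~19 in~\cite{V98}.
The functions $q_1\ind_{\{q_2\le0\}}$, with $q_1,q_2$ in a finite-dimensional space of polynomials, form a VC subgraph class.
A uniformly bounded, suitably measurable class of this kind is Glivenko--Cantelli and Donsker.
If random functions $g_n$ from a Donsker class converge to $g_0$ in $L_2(P)$ in probability,
then $\int(g_n-g_0)\,d(P_n-P)=\oP(n^{-1/2})$ (Lemma~19.24 in~\cite{V98}).

These facts apply to the indicators of slabs $\{|u'x-c|\le\delta\}$.
They also apply to the coordinates of $\Psi(\cdot,\theta)$,
for $\theta$ in a compact subset of $\R^k\times\mathrm{PDS}(k)\times[0,\infty)$.
By dominated convergence, $\theta\mapsto\Psi(\cdot,\theta)$ is continuous in $L_2(P)$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
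\emph{Estimating equations.}
We use the inequality behind the concentration step of Rousseeuw and Van Driessen~\cite{RV99}; see also Gr\"ubel~\cite{G88}.
Let $Q_0$ have mean $m$ and non-singular covariance matrix $C$, and put $\Delta(x)=(x-m)'C^{-1}(x-m)$.
If $\det\Sigma(Q)\ge\det C$, the arithmetic-geometric mean inequality for the eigenvalues of $C^{-1}\Sigma(Q)$ gives
\begin{equation}
\label{eq:cstep}
\int\Delta\,dQ=\Tr\big(C^{-1}\Sigma(Q)\big)+\Delta(\mu(Q))\ge k+\Delta(\mu(Q))=\int\Delta\,dQ_0+\Delta(\mu(Q)).
\end{equation}
First let $Q_0$ be a minimizer in (A), with $\phi=\gamma\,dQ_0/dP\in[0,1]$, and let $Q=P(\,\cdot\mid E_0)$.
Then \eqref{eq:cstep} yields $\int(\Delta-\rho_0^2)(\ind_{E_0}-\phi)\,dP\ge0$.
The integrand is non-positive and $P(\partial E_0)=0$, so $\phi=\ind_{E_0}$ $P$-almost everywhere. Thus $\Lambda(\theta_0)=0$.

Next let $Q_0$ be the empirical distribution of $\mathcal S_n$.
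With probability one the observations are distinct and in general position, so $\widehat\Sigma_n$ is non-singular once $n\gamma>k$.
Let $x$ maximize $\Delta$ over $\mathcal S_n$. Then $\Delta(x)\ge k$, so $x\ne\widehat\mu_n$.
Deleting $x$, or exchanging it for an observation $y\notin\mathcal S_n$ with $\Delta(y)\le\Delta(x)$,
moves the mean without increasing the average of $\Delta$.
By~\eqref{eq:cstep}, neither operation can produce an admissible subsample.
Hence $\mathcal S_n$ has exactly $\lceil n\gamma\rceil$ points,
and these are precisely the observations in $E(\widehat\mu_n,\widehat\Sigma_n,\widehat\rho_n)$. Therefore
\begin{equation}
\label{eq:sample}
\int\Psi(\cdot,\widehat\theta_n)\,dP_n=\big(0,0,\lceil n\gamma\rceil/n-\gamma\big)=O(n^{-1}).
\end{equation}

\emph{Consistency.}
All statements in this step hold with probability one.
By (C), $P(E(\mu_0,\Sigma_0,\rho))>\gamma$ for $\rho>\rho_0$, so the observations in this ellipsoid eventually form an admissible subsample.
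Applying the law of large numbers and letting $\rho\downarrow\rho_0$, we get $\limsup\det\widehat\Sigma_n\le\det\Sigma_0$.
As $P$ has a density, there is a $\delta>0$ such that every slab of half-width $\delta$ has probability less than $\gamma/4$.
Eventually each of these slabs contains less than half of $\mathcal S_n$.
The eigenvalues of $\widehat\Sigma_n$ are then at least $\delta^2/2$, and hence also bounded above.

Fix a ball $B_1$ with $P(B_1)>\max(\gamma,1-\gamma/2)$.
By Markov's inequality, $E(\widehat\mu_n,\widehat\Sigma_n,\sqrt{2k})$ contains at least half of $\mathcal S_n$, so it eventually meets $B_1$.
This bounds $\widehat\mu_n$, and then $P_n(B_1)\ge\gamma$ bounds $\widehat\rho_n$.
Thus $\widehat\theta_n$ eventually stays in a compact set.
By~\eqref{eq:sample} and the Glivenko--Cantelli property, any limit point $\theta=(m,G,\rho)$ satisfies $\Lambda(\theta)=0$.
Since also $\det G^2\le\det\Sigma_0$, the measure $P(\,\cdot\mid E(m,G^2,\rho))$ is a minimizer.
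So $(m,G)=(\mu_0,\Gamma_0)$ by~(A), and $\rho=\rho_0$ because the ellipsoid has probability $\gamma$.

\emph{Linearization.}
We finish with the usual argument for $M$-estimators.
Consistency and the Donsker property give
$\int[\Psi(\cdot,\widehat\theta_n)-\Psi(\cdot,\theta_0)]\,d(P_n-P)=\oP(n^{-1/2})$.
Together with~\eqref{eq:sample}, this shows that
\[
\Lambda'(\theta_0)(\widehat\theta_n-\theta_0)+\oP(\|\widehat\theta_n-\theta_0\|)
=\Lambda(\widehat\theta_n)
=-\int\Psi(\cdot,\theta_0)\,dP_n+\oP(n^{-1/2}).
\]
The right-hand side is $\OP(n^{-1/2})$.
Non-singularity gives first $\widehat\theta_n-\theta_0=\OP(n^{-1/2})$, and then~\eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We compare ellipsoids with balls of the same volume, as in~\cite{D87,BDJ93}.
Let $Q\le P/\gamma$ have mean $m$ and covariance matrix $\lambda C$ with $\det C=1$, and put $\Delta(x)=(x-m)'C^{-1}(x-m)$.
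The ellipsoid $\{\Delta\le t\}$ has the volume of the ball $\{\|x\|^2\le t\}$.
Since $h$ is non-increasing, it has at most the probability of that ball. Hence
\[
k\lambda=\int_0^\infty Q(\Delta>t)\,dt
\ge\int_0^{r^2}\Big(1-\frac{P(\Delta\le t)}{\gamma}\Big)dt
\ge\int_0^{r^2}\Big(1-\frac{P(\|X\|^2\le t)}{\gamma}\Big)dt=k\alpha^2 .
\]
So $\det\Sigma(Q)\ge\alpha^{2k}$, and this bound is attained by conditioning $P$ on $\{\|x\|\le r\}$.
For any minimizer, continuity in $t$ gives $P(\Delta\le t)=P(\|X\|^2\le t)$ for all $t\le r^2$.
As $h$ is not constant on $(0,r^2)$, there are $t\in(0,r^2)$ and $c$ such that $h>c$ on $(0,t)$ and $h\le c$ on $(t,\infty)$.
For this $t$, the ball has strictly larger probability than any other ellipsoid of the same volume.
Therefore $m=0$ and $C=I$, which proves~(A).
Finally, $h(r^2)>0$ because $\gamma<1$. This gives $\rho_0=r/\alpha$ and~(C).
\end{proof}

\end{document}
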